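\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{AD}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\newcommand{\s}{\subseteq}
\newcommand{\stick}{\mathord{\mkern2mu|\mkern-7mu\raise0.6em\hbox{$\bullet$}}}

\title{A short route to a small Dowker space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E05, 54G20; Secondary 03E65}

\begin{document}
\begin{abstract}
We give a short and elementary proof of the theorem of Rinot, Shalev and Todorcevic
that a Luzin set, or merely a tight strongly unbounded coloring, yields a strong instance of $\clubsuit_{\ad}$,
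and with it a Dowker space of size $\aleph_1$.
The proof needs neither coherent colorings nor elementary submodels,
and it removes an exceptional nonstationary set from the general form of their theorem.
Self-contained proofs of their companion results for $\stick$ and $\diamondsuit(\mathfrak b)$ are included.
\end{abstract}
\maketitle

\section{Introduction}
A normal space is called \emph{Dowker} if normality is lost upon multiplying it by $[0,1]$.
The search for such spaces began with \cite{Dow}.
Examples in ZFC were found by Rudin \cite{Rud}, Balogh \cite{Bal}, and Kojman and Shelah \cite{KS},
and Carvalho and Rodrigues \cite{CR} have just produced one of size $\aleph_2$.
At $\aleph_1$, every known example uses an extra axiom,
such as the continuum hypothesis \cite{JKR}, a Luzin set \cite[p.~53]{Tod},
or $\operatorname{add}(\mathcal M)=\aleph_1$ \cite{CR}.

Rinot and Shalev \cite{RS} traced many of the consistent examples to a single guessing principle.

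\begin{defn}[\cite{RS}]\label{clubad}
Let $\mathcal S$ be a family of stationary subsets of a regular uncountable cardinal $\kappa$.
We say that $\clubsuit_{\ad}(\mathcal S,\mu,{<}\theta)$ holds iff one can attach a family $\mathcal A_\alpha$ to each $\alpha\in\bigcup\mathcal S$ so that:
\begin{enumerate}
\item if $\alpha$ is a nonzero limit, then $\mathcal A_\alpha$ consists of $\mu$ many pairwise disjoint cofinal subsets of $\alpha$;
\item whenever $S\in\mathcal S$ and $\mathcal X$ is a family of fewer than $\theta$ cofinal subsets of $\kappa$,
stationarily many $\alpha\in S$ satisfy $\sup(A\cap X)=\alpha$ for all $A\in\mathcal A_\alpha$ and $X\in\mathcal X$;
\item any two distinct $A,A'\in\bigcup_\alpha\mathcal A_\alpha$ satisfy $\sup(A\cap A')<\sup(A)$.
\end{enumerate}
Writing $\theta$ for ${<}\theta$ means that $|\mathcal X|=\theta$ is allowed in (2).
Writing $\ad^*$ for $\ad$ means that the inequality in (3) is strengthened to $|A\cap A'|<\cf(\sup(A))$.
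\end{defn}

They proved that a Dowker space of size $\kappa$ exists as soon as $\clubsuit_{\ad}(\mathcal S,1,2)$ holds
for an infinite partition $\mathcal S$ of a nonreflecting stationary subset of $\kappa$.
An example of such a set, for $\lambda$ regular, is $E^{\lambda^+}_\lambda=\{\alpha<\lambda^+\mid\cf(\alpha)=\lambda\}$.
Thus each of the next two theorems, both due to Rinot, Shalev and Todorcevic \cite{RST}, supplies Dowker spaces of size $\lambda^+$.
The terms in the first are defined in Section~\ref{Sec2}.

\begin{mainthm}\label{thma}
For an infinite regular cardinal $\lambda=\lambda^{<\lambda}$, each of the following statements implies the next:
\begin{enumerate}
\item ${}^\lambda\lambda$ has a $\lambda^+$-Luzin subset;
\item some coloring $c:\lambda\times\lambda^+\rightarrow\lambda$ is tight and strongly unbounded;
\item $\clubsuit_{\ad}(\mathcal S,\lambda,{<}\lambda)$ holds for all partitions $\mathcal S$ of $E^{\lambda^+}_\lambda$ into stationary sets.
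\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{thmb}
If $\lambda$ is an infinite regular cardinal and $\stick(\lambda^+)$ holds,
then so does $\clubsuit_{\ad}(\mathcal S,\lambda,\lambda)$, for all partitions $\mathcal S$ of $E^{\lambda^+}_\lambda$ into stationary sets.
\end{mainthm}

The hard part is the implication $(2)\implies(3)$ of Theorem~\ref{thma}, and our purpose is to prove it simply.
The only earlier proof we know of is that of \cite[Theorem~3.3]{RST}.
Like that proof, ours rests on an idea of Todorcevic \cite[\S2]{Tod}:
label the ordinals by points of ${}^\lambda\lambda$, and attach to $\alpha$ sets whose labels converge,
so that different limits give almost disjoint sets.
From \cite{RST} we also keep the use of tightness to choose the limits, and the final disjointification.
Three changes dispose of the remaining machinery.
\begin{itemize}
\item In \cite{RST}, the $\lambda$ many sets at $\alpha$ share their limits and are separated by an auxiliary coloring,
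whose classes are then analyzed with elementary submodels.
We give each set its own limits, so that nothing has to be split.
\item The coherent coloring of \cite{RST} is replaced by two arbitrary injections into $\lambda$, applied one after the other.
With this familiar device, the only uniformity we need comes from the pigeonhole principle.
\item In \cite{RST}, a second guessing argument shows that the sets are cofinal in $\alpha$ for club many $\alpha$,
and a separate construction handles the other ordinals.
We just add a ladder to every set. Division with remainder by $\lambda$ keeps the ladders almost disjoint from everything else.
\end{itemize}
The last change also improves the general form of the theorem, in which $\lambda^+$ is replaced by any regular $\kappa>\lambda$:
it is no longer necessary to restrict $\mathcal S$ to a club.

Our proofs of $(1)\implies(2)$ and of Theorem~\ref{thmb} are condensed versions of those in \cite{RST},
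except that we prove the fact about $\stick$ that is there extracted from the work of Chen, Garti and Weinert \cite{CGW}.

\subsection{Organization of this paper}
Section~\ref{Sec2} recalls the relevant colorings and obtains one from a Luzin set.
Section~\ref{Sec3} completes the proof of Theorem~\ref{thma} and then treats its general form.
Section~\ref{Sec4} proves Theorem~\ref{thmb} and, for completeness, the result of \cite{RST} on $\diamondsuit(\mathfrak b)$.

\subsection{Conventions}
Throughout, $\lambda$ is an infinite regular cardinal.
Except in Subsection~\ref{var}, $\kappa:=\lambda^+$, $E:=E^\kappa_\lambda$, and a set is \emph{small} iff its size is less than $\lambda$.
Two sets are \emph{almost disjoint} iff their intersection is small.
A union of fewer than $\lambda$ small sets is small, and a small subset of an ordinal $\alpha\in E$ is bounded in $\alpha$.
Unless otherwise stated, \emph{cofinal} means cofinal in $\kappa$.
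For each $\alpha<\lambda^+$, fix an arbitrary injection $e_\alpha:\alpha\rightarrow\lambda$.

\section{Colorings and Luzin sets}\label{Sec2}
\begin{defn}[\cite{RST}]
The \emph{fibers} of a coloring $c:\lambda\times\kappa\rightarrow\lambda$ are the functions $c_\beta:=c(\cdot,\beta)$, for $\beta<\kappa$.
\begin{itemize}
\item $c$ is \emph{strongly unbounded} iff each cofinal $B\s\kappa$ admits a $t\in{}^{<\lambda}\lambda$ with
$$\sup\{c_\beta(\dom(t))\mid\beta\in B,\ t\s c_\beta\}=\lambda.$$
\item For $\mathbb T\s{}^{<\lambda}\lambda$, let $[\mathbb T]_c$ be the set of $\beta<\kappa$ such that all proper initial segments of $c_\beta$ lie in $\mathbb T$.
Let $\mathcal T_c$ be the family of those $\mathbb T$ for which $[\mathbb T]_c$ is cofinal.
\item A family $\mathcal T\s\mathcal T_c$ is \emph{dense} iff each member of $\mathcal T_c$ includes a member of $\mathcal T$.
The coloring $c$ is \emph{tight} iff there is a dense family of size at most $\kappa$.
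\end{itemize}
\end{defn}

Given $c$, for $t\in{}^{<\lambda}\lambda$ and $X\s\kappa$ we write
$$U_t:=\{\xi<\kappa\mid t\s c_\xi\}\quad\text{and}\quad T(X):=\{t\in{}^{<\lambda}\lambda\mid X\cap U_t\text{ is cofinal}\}.$$

\begin{lemma}\label{tree}
Suppose that fewer than $\kappa$ of the sets $U_t$ are nonempty, as is the case when $\lambda^{<\lambda}=\lambda$.
Then, for every cofinal $X$, the set $X\setminus[T(X)]_c$ is bounded. In particular, $T(X)\in\mathcal T_c$.
\end{lemma}
\begin{proof}
The set in question is the union of the bounded sets $X\cap U_t$ for $t\notin T(X)$, and fewer than $\kappa$ of them are nonempty.
\end{proof}

\begin{defn}
A set $L\s{}^\lambda\lambda$ of size $\kappa$ is \emph{$\kappa$-Luzin} iff each of its subsets $L'$ of size $\kappa$ is somewhere dense.
That is, for some $s\in{}^{<\lambda}\lambda$, every extension of $s$ in ${}^{<\lambda}\lambda$ is an initial segment of a member of $L'$.
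\end{defn}

The implication $(1)\implies(2)$ of Theorem~\ref{thma} is the content of the next lemma.

\begin{lemma}[\cite{RST}]
Suppose that $\lambda^{<\lambda}=\lambda$ and that $\langle c_\beta\mid\beta<\kappa\rangle$ enumerates a $\kappa$-Luzin set without repetitions.
Then the coloring $c$ with these fibers is strongly unbounded and tight.
\end{lemma}
\begin{proof}
If $B$ is cofinal, then $\{c_\beta\mid\beta\in B\}$ is dense above some $s$, and $t:=s$ witnesses strong unboundedness for $B$.

Let $\mathbb T^s$ be the set of elements of ${}^{<\lambda}\lambda$ comparable with $s$.
There are only $\lambda$ many such sets, so it suffices to show that those lying in $\mathcal T_c$ form a dense family.
Let $\mathbb T\in\mathcal T_c$. By Lemma~\ref{tree}, $B:=[\mathbb T]_c\cap[T(\kappa)]_c$ is cofinal. Take $s$ for $B$ as above.
Every element of $\mathbb T^s$ is an initial segment of some $c_\beta$ with $\beta\in B$.
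Hence $\mathbb T^s\s\mathbb T$ and $s\in T(\kappa)$.
The latter says that $U_s$ is cofinal, and $U_s\s[\mathbb T^s]_c$, so $\mathbb T^s\in\mathcal T_c$.
\end{proof}

\section{Theorem~A}\label{Sec3}
For $\alpha\in E$ and $\nu<\lambda$, let
$$F_\alpha(\nu):=\{\xi<\alpha\mid\text{for some }\delta\in(\xi,\alpha),\ e_\alpha(\delta)\le\nu\text{ and }e_\delta(\xi)\le\nu\}.$$
This is a small subset of $\alpha$, and it increases with $\nu$.

\begin{lemma}\label{uniform}
Let $\mathcal X$ be a family of fewer than $\kappa$ cofinal subsets of $\kappa$, and let $Y\s E$ be cofinal.
Then there is a cofinal $Z\s Y$ such that every $X\in\mathcal X$ meets $\bigcap_{\alpha\in Z}F_\alpha(\nu)$ for some $\nu<\lambda$.
\end{lemma}
\begin{proof}
Fix $\delta<\kappa$ above $\min(X)$ for all $X\in\mathcal X$.
Choose a cofinal $Z\s Y\setminus(\delta+1)$ on which $\alpha\mapsto e_\alpha(\delta)$ has a constant value $k$.
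For $X\in\mathcal X$, the point $\xi:=\min(X)$ and the ordinal $\nu:=\max\{k,e_\delta(\xi)\}$ are as required.
\end{proof}

We can now prove the implication $(2)\implies(3)$ of Theorem~\ref{thma}, in its $\ad^*$ form.

\begin{theorem}\label{main}
Suppose that $\lambda^{<\lambda}=\lambda$, that $c:\lambda\times\kappa\rightarrow\lambda$ is tight and strongly unbounded,
and that $\mathcal S$ is a partition of $E$ into stationary sets.
Then $\clubsuit_{\ad^*}(\mathcal S,\lambda,{<}\lambda)$ holds.
\end{theorem}
\begin{proof}
The witness will be assembled from \emph{blocks} of two kinds.
Those of the first kind make our sets cofinal, and those of the second kind do the guessing.

For $\rho<\lambda$, let $R_\rho:=\{\lambda\cdot\beta+\rho\mid\beta<\kappa\}$. These sets partition $\kappa$.
For $\alpha\in E$, take an increasing sequence $\langle\alpha_\nu\mid\nu<\lambda\rangle$ cofinal in $\alpha$, and put $L_\alpha:=\{\alpha_\nu+\nu\mid\nu<\lambda\}$.
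This is a cofinal subset of $\alpha$ of order-type $\lambda$.
It is almost disjoint from each $R_\rho$, since $\alpha_\nu+\nu\in R_\rho$ implies $\nu\le\rho$.
Partition $L_\alpha$ into sets $L^i_\alpha$ ($i<\lambda$), each cofinal in $\alpha$. These are the blocks of the first kind.

Fix a dense $\mathcal T\s\mathcal T_c$ of size at most $\kappa$, and set $\Gamma:=\mathcal T\times\lambda$.
By strong unboundedness, no function equals $c_\beta$ for cofinally many $\beta$.
So $\{c_\beta\mid\beta\in[\mathbb T]_c\}$ has size $\kappa$ for every $\mathbb T\in\mathcal T$.
By a recursion of length $\kappa$, choose \emph{pairwise distinct} functions $y_p$, for $p\in E\times\lambda\times\Gamma$,
such that if $p=(\alpha,i,\gamma)$ and $\gamma=(\mathbb T,\rho)$, then $y_p\in\{c_\beta\mid\beta\in[\mathbb T]_c\}$.
For such a $p$, the corresponding block of the second kind is the following subset of $\alpha$:
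$$B_p:=R_\rho\cap\bigcup_{\eta<\lambda}\bigl(U_{y_p\restriction\eta}\cap F_\alpha(y_p(\eta))\bigr).$$

\begin{claim}\label{blocks}
Blocks with different indices are almost disjoint.
\end{claim}
\begin{proof}
Two blocks of the first kind are disjoint, or else lie in ladders $L_\alpha,L_{\alpha'}$ with $\alpha<\alpha'$, in which case $L_{\alpha'}\cap\alpha$ is small.
Blocks of different kinds intersect inside a small set of the form $L_\alpha\cap R_\rho$.

Now let $p=(\alpha,i,\gamma)$ and $q=(\alpha',i',\gamma')$ be distinct, and fix $\Delta<\lambda$ with $y_p\restriction\Delta\neq y_q\restriction\Delta$.
No fiber extends both restrictions, so a common element of $B_p$ and $B_q$ enters at least one of them through some $\eta<\Delta$.
Thus $B_p\cap B_q$ is covered by the small set $\bigcup_{\eta<\Delta}\bigl(F_\alpha(y_p(\eta))\cup F_{\alpha'}(y_q(\eta))\bigr)$.
\end{proof}

\begin{claim}\label{guess}
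For every cofinal $X\s\kappa$, there are $\gamma\in\Gamma$ and a club $C\s\kappa$ such that
$\sup(B_{\alpha,i,\gamma}\cap X)=\alpha$ for all $\alpha\in E\cap C$ and $i<\lambda$.
\end{claim}
\begin{proof}
By shrinking $X$, assume that $X\s R_\rho$ for some $\rho$.
By Lemma~\ref{tree}, there is a $\mathbb T\in\mathcal T$ with $\mathbb T\s T(X)$. Let $\gamma:=(\mathbb T,\rho)$.
If no club works for this $\gamma$, then Fodor's lemma gives $i<\lambda$, $\epsilon<\kappa$ and a cofinal $Y\s E$ such that
$$B_{\alpha,i,\gamma}\cap X\s\epsilon\quad\text{for all }\alpha\in Y.$$
Let $Z\s Y$ be given by Lemma~\ref{uniform} for the family $\{(X\cap U_t)\setminus\epsilon\mid t\in T(X)\}$.
Abbreviate $y_{\alpha,i,\gamma}$ to $y_\alpha$.
The functions $y_\alpha$ ($\alpha\in Z$) are $\kappa$ many distinct fibers of $c$, so there are $\eta<\lambda$ and $t\in{}^\eta\lambda$ with
$$\sup\{y_\alpha(\eta)\mid\alpha\in Z,\ t\s y_\alpha\}=\lambda.$$
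In particular, $t$ is an initial segment of some $y_\alpha$, and so $t\in\mathbb T\s T(X)$.
By the choice of $Z$, there are $\xi\in(X\cap U_t)\setminus\epsilon$ and $\nu<\lambda$ such that $\xi\in F_\alpha(\nu)$ for all $\alpha\in Z$.
Pick $\alpha\in Z$ with $t\s y_\alpha$ and $y_\alpha(\eta)\ge\nu$. Then
$$\xi\in R_\rho\cap U_{y_\alpha\restriction\eta}\cap F_\alpha(y_\alpha(\eta))\s B_{\alpha,i,\gamma}.$$
As $\xi\in X\setminus\epsilon$ and $\alpha\in Y$, this is a contradiction.
\end{proof}

Since $\lambda^{<\lambda}=\lambda$, the set $[\Gamma]^{<\lambda}$ has size at most $\kappa$.
By splitting each $S\in\mathcal S$ into $\kappa$ many stationary sets, we may assign a set $a_\alpha\in[\Gamma]^{<\lambda}$ to each $\alpha\in E$ so that
\begin{equation}\label{book}\tag{$\dagger$}
\{\alpha\in S\mid b\s a_\alpha\}\text{ is stationary, for all }S\in\mathcal S\text{ and }b\in[\Gamma]^{<\lambda}.
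\end{equation}
For $\alpha\in E$ and $i<\lambda$, put
$$D^i_\alpha:=L^i_\alpha\cup\bigcup_{\gamma\in a_\alpha}B_{\alpha,i,\gamma}\qquad\text{and}\qquad A^i_\alpha:=D^i_\alpha\setminus\bigcup_{j<i}D^j_\alpha.$$
Each $D^i_\alpha$ is a union of fewer than $\lambda$ blocks, and no index is used twice.
By Claim~\ref{blocks}, the sets $D^i_\alpha$ are therefore pairwise almost disjoint.
It follows that $D^i_\alpha\setminus A^i_\alpha$ is small, and hence bounded in $\alpha$.
As $L^i_\alpha$ is cofinal in $\alpha$, the families $\mathcal A_\alpha:=\{A^i_\alpha\mid i<\lambda\}$
satisfy Clause~(1) of Definition~\ref{clubad} and the strong form of Clause~(3).

For Clause~(2), let $S\in\mathcal S$ and let $\mathcal X$ consist of fewer than $\lambda$ cofinal sets.
Take $\gamma_X$ and $C_X$ from Claim~\ref{guess} for each $X\in\mathcal X$.
By \eqref{book}, stationarily many $\alpha\in S$ satisfy $\alpha\in C_X$ and $\gamma_X\in a_\alpha$ for all $X\in\mathcal X$.
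For any such $\alpha$, all $i<\lambda$ and all $X\in\mathcal X$, the set $D^i_\alpha\cap X$ is cofinal in $\alpha$, and hence so is $A^i_\alpha\cap X$.
\end{proof}

This completes the proof of Theorem~\ref{thma}.

\subsection{Variations}\label{var}
The definitions of Section~\ref{Sec2} and Lemma~\ref{tree} make sense for any regular $\kappa>\lambda$.
In \cite[Theorem~3.3]{RST}, the conclusion of the next theorem is obtained for $\{S\cap C\mid S\in\mathcal S\}$, where $C$ is some club,
and for $\mathcal S$ itself when $\kappa=\lambda^+$ or $\lambda^{<\lambda}=\lambda$.

\begin{theorem}\label{general}
Let $\theta\le\lambda<\kappa$ be infinite cardinals, with $\lambda$ and $\kappa$ regular.
Suppose that $c:\lambda\times\kappa\rightarrow\lambda$ is strongly unbounded, and that some dense $\mathcal T\s\mathcal T_c$ satisfies $|\mathcal T|^{<\theta}\le\kappa$.
If $\mathcal S$ is a partition of a nonreflecting stationary set $E\s E^\kappa_\lambda$ into stationary sets,
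then $\clubsuit_{\ad}(\mathcal S,\lambda,{<}\theta)$ holds.
\end{theorem}
\begin{proof}
Now call $A\s\kappa$ \emph{small} iff $\sup(A\cap\alpha)<\alpha$ for all $\alpha\in E$.
Sets of size less than $\lambda$ are still small, and so are unions of fewer than $\lambda$ small sets.
With this reading, the proof of Theorem~\ref{main} gives the result word for word, once the following three ingredients are supplied.

(a) \emph{Fewer than $\kappa$ of the sets $U_t$ are nonempty.}
We argue as in \cite[Claim~3.3.1]{RST}.
Otherwise, there are $\Lambda<\lambda$ and a cofinal $B$ on which $\beta\mapsto c_\beta\restriction\Lambda$ is injective.
Shrink $B$ so that $\sup(c_\beta[\Lambda])$ is constant on it.
Then no $t$ witnesses strong unboundedness for $B$.
Indeed, for $\dom(t)<\Lambda$ the relevant values are bounded, and for $\dom(t)\ge\Lambda$ there is at most one of them.

(b) \emph{Small sets $F_\alpha(\nu)\s\alpha$, increasing with $\nu$, that satisfy Lemma~\ref{uniform}.}
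We use the usual recursion along clubs avoiding $E$.
For all $\alpha<\kappa$, we define an increasing sequence $\langle F_\alpha(\nu)\mid\nu<\lambda\rangle$ of small sets with union $\alpha$ such that:
\begin{itemize}
\item[$(*)$] for each $\delta\in E\cap\alpha$, there are $\varepsilon<\delta$ and $k<\lambda$ with $F_\delta(\nu)\setminus\varepsilon\s F_\alpha(\nu)$ whenever $k\le\nu<\lambda$.
\end{itemize}
Let $F_0(\nu):=\emptyset$ and $F_{\alpha+1}(\nu):=F_\alpha(\nu)\cup\{\alpha\}$.
For a limit $\alpha$, take an increasing continuous sequence $\langle\alpha_j\mid j<\cf(\alpha)\rangle$ that starts at $0$, avoids $E$ and is cofinal in $\alpha$.
Let $F_\alpha(\nu):=\bigcup_j(F_{\alpha_{j+1}}(\nu)\setminus\alpha_j)$, where $j$ ranges over $\nu$ if $\alpha\in E$, and over $\cf(\alpha)$ otherwise.
If $\alpha\in E$, this set is bounded in $\alpha$.
Any $\delta\in E\cap\alpha$ lies in the interior of an interval $[\alpha_j,\alpha_{j+1})$.
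On that interval, $F_\alpha(\nu)$ is empty or agrees with $F_{\alpha_{j+1}}(\nu)$, and it agrees for all $\nu>j$ (for all $\nu$, if $\alpha\notin E$).
So smallness and $(*)$ are inherited.

Given $\mathcal X$ and $Y$ as in Lemma~\ref{uniform}, pick $\delta\in E$ in which all members of $\mathcal X$ are cofinal.
Choose a cofinal $Z\s Y\setminus(\delta+1)$ on which a single pair $(\varepsilon,k)$ witnesses $(*)$ for $\delta$.
For $X\in\mathcal X$, take $\xi\in X\cap[\varepsilon,\delta)$ and $\nu\ge k$ with $\xi\in F_\delta(\nu)$.
Then $\xi\in F_\alpha(\nu)$ for all $\alpha\in Z$.

(c) \emph{Sets $a_\alpha\in[\Gamma]^{<\lambda}$ satisfying \eqref{book} for all $b\in[\Gamma]^{<\theta}$.}
Each such $b$ is covered by one of the at most $\kappa$ many sets $\mathcal T'\times\nu$, with $\mathcal T'\in[\mathcal T]^{<\theta}$ and $\nu<\lambda$.
By Solovay's splitting theorem, we may let $a_\alpha$ take each of these values stationarily often on each $S\in\mathcal S$.
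\end{proof}

\begin{remark}
As in \cite[Theorem~3.5]{RST}, the hypothesis $\lambda^{<\lambda}=\lambda$ can be dropped from Theorem~\ref{main}.
It served to bound the number of nonempty sets $U_t$, which (a) does as well, and to secure \eqref{book}.
For the latter, identify $\Gamma$ with a subset of $\lambda^+$,
and let the values of $a_\alpha$ be the sets $\{\gamma\in\Gamma\cap\delta\mid e_\delta(\gamma)\le\nu\}$, for $\delta<\lambda^+$ and $\nu<\lambda$.
\end{remark}

\section{Theorem~B}\label{Sec4}
We return to $\kappa=\lambda^+$ and to the original meaning of \emph{small}.
The principle $\stick(\kappa)$ provides a sequence $\langle x_\beta\mid\beta<\kappa\rangle$ in $[\kappa]^\lambda$ such that every cofinal subset of $\kappa$ includes some $x_\beta$.
It yields the following diagonal form of guessing.

\begin{defn}[\cite{RST}]
$\clubsuit_{\ad^*}(\mathcal S,\mu,\kappa)$ is the $\ad^*$ version of Definition~\ref{clubad} in which Clause~(2) reads:
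whenever $S\in\mathcal S$ and $\langle X_j\mid j<\kappa\rangle$ is a sequence of cofinal sets,
stationarily many $\alpha\in S$ satisfy $\sup(A\cap X_j)=\alpha$ for all $A\in\mathcal A_\alpha$ and $j<\alpha$.
\end{defn}

The next lemma, with its idea of applying $\stick(\kappa)$ twice, goes back to \cite[\S3]{CGW}.

\begin{lemma}\label{twice}
Let $\langle x_\beta\mid\beta<\kappa\rangle$ witness $\stick(\kappa)$, and put $z_\gamma:=\bigcup_{\beta\in x_\gamma}x_\beta$ for $\gamma<\kappa$.
If $\mathcal A\s[\kappa]^\lambda$ is an almost disjoint family and $X$ is cofinal, then there is $\gamma<\kappa$ such that
$z_\gamma\s X$ and $|z_\gamma\setminus\bigcup\mathcal A'|=\lambda$ for all $\mathcal A'\in[\mathcal A]^{<\lambda}$.
\end{lemma}
\begin{proof}
We may assume that $\mathcal A$ is maximal. For each $\beta$, pick $M_\beta\in\mathcal A$ with $|M_\beta\cap x_\beta|=\lambda$.
Every final segment of $X$ includes some $x_\beta$, while each $M_\beta$ is bounded.
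Hence $\beta\mapsto M_\beta$ is injective on some cofinal $B\s\{\beta\mid x_\beta\s X\}$.
Take $\gamma$ with $x_\gamma\s B$, so that $z_\gamma\s X$.
Given $\mathcal A'\in[\mathcal A]^{<\lambda}$, some $\beta\in x_\gamma$ has $M_\beta\notin\mathcal A'$,
and then $\bigcup\mathcal A'$ covers only a small part of the subset $M_\beta\cap x_\beta$ of $z_\gamma$.
\end{proof}

Theorem~\ref{thmb} is a special case of the following.

\begin{theorem}[\cite{RST}]
If $\stick(\kappa)$ holds, then so does $\clubsuit_{\ad^*}(\mathcal S,\lambda,\kappa)$, for all partitions $\mathcal S$ of $E$ into stationary sets.
\end{theorem}
\begin{proof}
We define sets $A_\alpha\in[\alpha]^\lambda$ by recursion on $\alpha\in E$.
At stage $\alpha$, call a subset of $\alpha$ \emph{free} iff it retains $\lambda$ many points after the removal of any fewer than $\lambda$ of the earlier sets $A_{\bar\alpha}$.
As $\cf(\alpha)=\lambda$, the sets $\alpha\setminus\gamma$ ($\gamma<\alpha$) are free.
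Let $\mathcal Z_\alpha$ consist of these, together with those $z_\gamma$ ($\gamma<\alpha$) from Lemma~\ref{twice} that are free subsets of $\alpha$.
List $\mathcal Z_\alpha\times\lambda$ as $\langle(Z_j,i_j)\mid j<\lambda\rangle$, and choose pairwise distinct points
$$\xi_j\in Z_j\setminus\bigcup\{A_{\bar\alpha}\mid\bar\alpha\in E\cap\alpha,\ e_\alpha(\bar\alpha)\le j\}\qquad(j<\lambda).$$
Put $A_\alpha:=\{\xi_j\mid j<\lambda\}$, and partition it into the sets $A^i_\alpha:=\{\xi_j\mid i_j=i\}$ for $i<\lambda$.
Each $A^i_\alpha$ meets every member of $\mathcal Z_\alpha$, so it is cofinal in $\alpha$.
For $\bar\alpha\in E\cap\alpha$, the set $A_{\bar\alpha}\cap A_\alpha$ is included in $\{\xi_j\mid j<e_\alpha(\bar\alpha)\}$, so it is small.

Let $X$ be cofinal. For each $\epsilon<\kappa$, let $\gamma(\epsilon)$ be given by Lemma~\ref{twice} for the family $\{A_\alpha\mid\alpha\in E\}$ and the set $X\setminus\epsilon$.
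Let $C_X$ be the club of those $\alpha$ such that $\gamma(\epsilon)<\alpha$ and $z_{\gamma(\epsilon)}\s\alpha$ for all $\epsilon<\alpha$.
If $\alpha\in E\cap C_X$, then $z_{\gamma(\epsilon)}\in\mathcal Z_\alpha$ for all $\epsilon<\alpha$, and hence $\sup(A^i_\alpha\cap X)=\alpha$ for all $i<\lambda$.
For a sequence $\langle X_j\mid j<\kappa\rangle$, intersect $S\in\mathcal S$ with the diagonal intersection of the clubs $C_{X_j}$.
Thus the families $\{A^i_\alpha\mid i<\lambda\}$ are as required.
\end{proof}

The last hypothesis considered in \cite{RST} is due to Moore, Hru\v{s}\'ak and D\v{z}amonja.

\begin{defn}[\cite{MHD}]
$\diamondsuit(\mathfrak b)$ is the following statement.
If $H:{}^{<\omega_1}2\rightarrow{}^\omega\omega$ is Borel on each level, then there are $g_\alpha\in{}^\omega\omega$ ($\alpha<\omega_1$)
such that, for each $f\in{}^{\omega_1}2$, stationarily many $\alpha$ satisfy $g_\alpha\not\le^*H(f\restriction\alpha)$.
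\end{defn}

We claim no novelty for the next proof. Its first half follows \cite[Theorem~5.5]{MHD}, and its second half follows \cite[Lemma~4.4]{RST}.

\begin{theorem}[\cite{RST}]
Under $\diamondsuit(\mathfrak b)$, there is a partition $\mathcal S$ of $\omega_1$ into $\aleph_1$ many stationary sets for which $\clubsuit_{\ad^*}(\mathcal S,1,\omega_1)$ holds.
\end{theorem}
\begin{proof}
Here $\lambda=\omega$. For $\alpha\in E$, fix an increasing sequence $\langle\alpha_n\mid n<\omega\rangle$ cofinal in $\alpha$.
Using a pairing function, code each sequence $\vec X=\langle X_j\mid j<\omega_1\rangle$ of cofinal sets by some $f\in{}^{\omega_1}2$.
For club many $\alpha$, the restriction $f\restriction\alpha$ codes $\langle X_j\cap\alpha\mid j<\alpha\rangle$, and all these sets are cofinal in $\alpha$.
On such a code, let $H(f\restriction\alpha)(n)$ be the least $m$ such that every $X_j$ with $j<\alpha$ and $e_\alpha(j)\le n$
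has an element $\xi\in[\alpha_n,\alpha)$ with $e_\alpha(\xi)\le m$.
Elsewhere, let $H$ be zero. Then $H$ is Borel on each level, so take $\langle g_\alpha\mid\alpha<\omega_1\rangle$ for it, and put
$$A_\alpha:=\{\alpha_n\mid n<\omega\}\cup\bigcup_{n<\omega}\{\xi\in[\alpha_n,\alpha)\mid e_\alpha(\xi)\le g_\alpha(n)\}\qquad(\alpha\in E).$$
Each $A_\alpha$ is cofinal in $\alpha$ and has order-type $\omega$, so these sets are almost disjoint.
The set
$$G(\vec X):=\{\alpha\in E\mid\forall j<\alpha\ \sup(A_\alpha\cap X_j)=\alpha\}$$
is stationary, because it contains every $\alpha$ in the above club with $g_\alpha\not\le^*H(f\restriction\alpha)$.

Let $\mathcal I$ consist of those $S\s\omega_1$ for which $S\cap G(\vec X)$ is nonstationary for some $\vec X$.
It contains the singletons, but not $\omega_1$.
It is a $\sigma$-ideal, for if $\vec X$ lists all terms of countably many sequences $\vec X^n$, then $G(\vec X)\s\bigcap_nG(\vec X^n)$ on a club.
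By Ulam's theorem, there is a partition $\mathcal S$ of $\omega_1$ into $\aleph_1$ many sets outside $\mathcal I$.
Take $\mathcal A_\alpha:=\{A_\alpha\}$ for $\alpha\in E$, and $\mathcal A_\alpha:=\emptyset$ otherwise.
\end{proof}

\end{document}
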